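\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}
\title{\large\bf Global two-sided estimates for Trudinger's equation with a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the equation $\partial_t(u^{p-1})=\Delta_pu+Vu^{p-1}$ in $\R^n$,
$1<p<n$, allowing measurable coefficients and a singular potential of variable
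sign. When the Wolff and Riesz potentials of $|V|$ are bounded, we prove that
fundamental solutions satisfy two-sided estimates of Barenblatt type for all time
if and only if the energy functional is coercive. In that case, for every
non-negative solution, $u^{p-1}$ lies between two linear convolutions of its
initial trace. If $V$ has one sign, both boundedness conditions are also
necessary, so the characterization is complete. No smallness and no decay at
infinity are required of $V$.
\end{abstract}

\section{Introduction and results}

Let $1<p<n$ and $p'=p/(p-1)$. Let $a(x)$ be a bounded, measurable, symmetric and
uniformly positive definite matrix field on $\R^n$. Suppressing $x$, we put
\[
F(\xi):=(a\xi\cdot\xi)^{p/2},\qquad A(\xi):=\tfrac1p\nabla_\xi F(\xi),\qquad
\cL u:=\dv A(\nabla u).
\]
Thus $\cL=\Delta_p$ when $a$ is the identity. For a real
$V\in L^1_{\rm loc}(\R^n)$ we consider Trudinger's equation with potential $V$,
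\begin{equation}\label{eq}
\partial_t(u^{p-1})=\cL u+Vu^{p-1}.
\end{equation}
A \emph{solution} in an open cylinder $J\times\Omega$ is a non-negative
$u\in L^p_{\rm loc}(J;W^{1,p}_{\rm loc}(\Omega))$ such that
$Vu^{p-1}\in L^1_{\rm loc}$ and \eqref{eq} holds in distributions. We always take
$u(t,x)$ to be the upper limit of the averages of $u$ over balls shrinking to
$(t,x)$. A solution in $(0,\infty)\times\R^n$ is called \emph{global}. It has
\emph{initial trace} $\nu$ if $u(t,x)^{p-1}dx\to\nu$ vaguely as $t\downarrow0$
outside a null set. It is a \emph{fundamental solution with pole $y$} if
$\nu=\delta_y$.

For $c>0$, set
\[
g_c(t,x):=t^{-n/p}\exp\big(-c\,(|x|^p/t)^{1/(p-1)}\big).
\]
If $\cL=\Delta_p$ and $V=0$, then $g_c^{1/(p-1)}$ is a solution for a suitable
$c$, the Barenblatt solution. We ask for which potentials this behaviour persists
in the form
\begin{equation}\label{G}
C^{-1}g_C(t,x-y)\le u(t,x)^{p-1}\le Cg_{1/C}(t,x-y),\qquad t>0,\ x\in\R^n.
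\end{equation}

\begin{df}
We say that \emph{the Barenblatt estimates hold for $V$} if for every $y\in\R^n$
some global solution satisfies \eqref{G}, with $C$ independent of $y$.
\end{df}

Put $D_V(x,r):=r^{p-n}\int_{B(x,r)}|V|$. The following two conditions say that
the Wolff potential and the Riesz potential of $|V|$ are bounded.
\begin{enumerate}
\item[\bf(A.1)] $\displaystyle{\bf W}(V):=\sup_x\int_0^\infty
D_V(x,r)^{1/(p-1)}\frac{dr}r<\infty$.
\item[\bf(A.2)] $\displaystyle{\bf I}(V):=\sup_x\int_0^\infty
D_V(x,r)\frac{dr}r=\frac1{n-p}\sup_x\int\frac{|V(y)|\,dy}{|x-y|^{n-p}}<\infty$.
\end{enumerate}
Either one makes $D_V$ bounded. Hence {\bf(A.1)} implies {\bf(A.2)} if $p\ge2$,
and {\bf(A.2)} implies {\bf(A.1)} if $p\le2$.

For $p=2$ the question has a long history. The case $V=0$ is Aronson's theorem
\cite{Ar}, and potentials were treated by Semenov \cite{Se} and Zhang \cite{Zh},
among others. Under a tightness condition, Takeda \cite{Ta} showed that the
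estimates survive exactly when the Schr\"odinger operator is subcritical. Kim,
Kim and Kuwae \cite{KKK} extended this to symmetric Markov processes. These two
papers divide the solution by a bounded positive stationary solution, the
\emph{gauge}. This removes the potential and leaves a Dirichlet form comparable
to the original one.

For $p\ne2$, the Harnack inequality goes back to Trudinger \cite{Tr}; see also
\cite{GV,KK} and the recent papers \cite{AHS,EK}. For $V=0$, initial traces were
studied in \cite{Is} and upper bounds on manifolds in \cite{Su}. Coefficients of
Kato type appear in the local theory of the evolutionary $p$-Laplace equation
\cite{LS}. The result closest to ours is elliptic. Jaye and Verbitsky \cite{JV}
considered potentials $V\ge0$ dominated by a small multiple of the $p$-capacity.
They proved that the fundamental solution of $-\Delta_pu-Vu^{p-1}$ is comparable
to that of $-\Delta_p$ precisely under {\bf(A.2)} if $p\le2$, and precisely under
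{\bf(A.1)} if $p\ge2$. To our knowledge, the parabolic question has been open for
every $p\ne2$, even for bounded potentials with compact support.

Our answer is expressed through the quantities
\[
\cQ_V(\phi):=\int\big(F(\nabla\phi)-V|\phi|^p\big),\qquad
\delta(V):=\inf\Big\{\cQ_V(\phi)\ \Big|\ \phi\in C_c^\infty(\R^n),\
\int|\nabla\phi|^p=1\Big\}.
\]

\begin{thm}\label{T1}
Assume {\bf(A.1)} and {\bf(A.2)}.
\begin{enumerate}
\item[\rm(1)] If $\delta(V)>0$, every global solution $u$ has an initial trace
$\nu$, and for all $t>0$ and $x\in\R^n$
\begin{equation}\label{conv}
C^{-1}\int g_C(t,x-y)\,\nu(dy)\le u(t,x)^{p-1}\le C\int g_{1/C}(t,x-y)\,\nu(dy).
\end{equation}
The constant depends only on $n$, $p$, the ellipticity constants of $a$, upper
bounds for ${\bf W}(V)$ and ${\bf I}(V)$, and a lower bound for $\delta(V)$.
\item[\rm(2)] If $\delta(V)>0$, there is a fundamental solution with any given
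pole. In particular, the Barenblatt estimates hold for $V$.
\item[\rm(3)] If one global solution satisfies \eqref{G} for one point $y$, then
$\delta(V)>0$.
\end{enumerate}
\end{thm}

For potentials of one sign, nothing has to be assumed in advance.

\begin{thm}\label{T2}
Let $V\in L^1_{\rm loc}(\R^n)$ satisfy $V\ge0$ or $V\le0$. The Barenblatt
estimates hold for $V$ if and only if {\bf(A.1)}, {\bf(A.2)} and $\delta(V)>0$
all hold.
\end{thm}

The Harnack inequality does not need {\bf(A.2)}.

\begin{thm}\label{T3}
Assume {\bf(A.1)} and $\delta(V)>0$. Every global solution satisfies
\begin{equation}\label{H}
u(s,y)\le u(t,x)\exp\Big(C\frac ts+C\Big(\frac{|x-y|^p}{t-s}\Big)^{1/(p-1)}\Big),
\qquad 0<s<t,\ x,y\in\R^n.
\end{equation}
\end{thm}

\begin{rem}
We do not claim that fundamental solutions are unique; \eqref{conv} applies to
all of them. Nor do we claim that {\bf(A.1)} and {\bf(A.2)} are necessary when
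$V$ changes sign.
\end{rem}

Three features of these results deserve mention. First, the smallness assumed in
\cite{JV} is replaced by the exact threshold $\delta(V)>0$, and $V$ may change
sign. Second, \eqref{conv} is a superposition estimate for an equation that has
no superposition principle. Third, for $p<2$ there are potentials with a bounded
gauge and a global Harnack inequality for which \eqref{G} fails (Section~5).

The proof has three steps. We first construct a bounded gauge $h$. For $p\ne2$
the quotient $u/h$ does not solve an equation of the original type. However,
Picone's identity \cite{AlH} cancels the potential, and its remainder is strong
enough for Moser's iteration. This gives the Harnack inequality. The last step
controls the mass. For $p=2$ the integral $\int uh$ is conserved, but for
$p\ne2$ we have no such identity. We replace it by two almost monotone
quantities, whose weights are built from the Riesz potential of $|V|$.

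Section~2 collects the tools. Section~3 relates $\delta(V)$ to the existence of a
gauge. Section~4 begins with the parabolic estimates and then proves the three
theorems. Section~5 contains examples.

The letters $c$ and $C$ denote positive constants that may change from line to
line. We write $B_r=B(0,r)$ and $Q_r(t,x)=(t-r^p,t)\times B(x,r)$, and $\fint$
denotes an average. All hypotheses are invariant under translations and under
the scaling that replaces $u$, $a$, $V$ by $u(r^pt,rx)$, $a(rx)$, $r^pV(rx)$. We
use this freely.

\section{Preliminaries and Wolff potentials}

Define
\[
R(\xi,\zeta):=F(\xi)+(p-1)F(\zeta)-pA(\zeta)\cdot\xi,\qquad
S(\xi,\zeta):=(A(\xi)-A(\zeta))\cdot(\xi-\zeta).
\]
Then $R(\xi,\zeta)+R(\zeta,\xi)=pS(\xi,\zeta)$, and
$R(\xi,\zeta)\ge c|\xi-\zeta|^2(|\xi|+|\zeta|)^{p-2}$ (see \cite{PTT}). By
distinguishing whether $|\xi-\zeta|\le\eps(|\xi|+|\zeta|)$ or not, we get
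\begin{equation}\label{elem}
|\xi-\zeta|^p\le\eps^p(|\xi|+|\zeta|)^p+C\eps^{-2}R(\xi,\zeta),\qquad 0<\eps\le1.
\end{equation}
Under {\bf(A.1)} we have
\begin{equation}\label{trace}
D_V\le C{\bf W}(V)^{p-1},\qquad
\int|V||\phi|^p\le C{\bf W}(V)^{p-1}\int|\nabla\phi|^p
\quad(\phi\in W^{1,p}(\R^n)).
\end{equation}
The first bound is elementary. The second follows from Wolff's inequality and
Maz'ya's trace theorem \cite[Sections 4.5 and 7.2]{AH}.

\begin{thm}[{Kilpel\"ainen--Mal\'y \cite[Theorem 1.6]{KM}}]\label{KM}
Let $v\ge0$ be the lower semicontinuous version of a weak solution of
$-\cL v=\mu\ge0$ in $B(x,3r)$. Then
\[
c\int_0^rD_\mu(x,s)^{\frac1{p-1}}\frac{ds}s\le v(x)\le
C\inf_{B(x,r)}v+C\int_0^{2r}D_\mu(x,s)^{\frac1{p-1}}\frac{ds}s.
\]
\end{thm}

\begin{lem}\label{sub}
Let $0\le\mu\in L^1\cap W^{-1,p'}(B_4)$, and let $v\in W^{1,p}(B_4)$ satisfy
$-\cL v\le\mu$. Then for a.e.\ $x\in B_1$
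\[
v(x)\le C\|v\|_{W^{1,p}(B_4)}+C\|\mu\|_{W^{-1,p'}(B_4)}^{1/(p-1)}
+C\int_0^2D_\mu(x,s)^{\frac1{p-1}}\frac{ds}s.
\]
\end{lem}
\begin{proof}
Solve $-\cL\tilde v=\mu$ with $\tilde v-v_+\in W_0^{1,p}(B_4)$. By comparison,
$\tilde v\ge v_+$. The energy estimate bounds $\|\tilde v\|_{L^p(B_4)}$, and hence
$\inf_{B(x,1)}\tilde v$, by the first two terms. Apply Theorem~\ref{KM} to
$\tilde v$.
\end{proof}

The next lemma is a form of the chain rule of \cite{AL}. It justifies the
nonlinear test functions used below.

\begin{lem}\label{chain}
Let $0\le u\in L^p_{\rm loc}(J;W^{1,p}_{\rm loc}(\Omega))$ satisfy
$\partial_t(u^{p-1})=\dv\chi+Vu^{p-1}$ with $\chi\in L^{p'}_{\rm loc}$ and
$Vu^{p-1}\in L^1_{\rm loc}$. Let $\Gamma(x,\lambda)$ be a Carath\'eodory function
that is monotone in $\lambda$, vanishes for $x$ outside a compact subset of
$\Omega$, and satisfies $|\Gamma|\le C(1+\lambda)$. Suppose that
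$\phi:=\Gamma(\cdot,u)\in L^p_{\rm loc}(J;W^{1,p}(\Omega))$, and that {\bf(A.1)}
holds or $\phi$ is bounded. Then, in distributions on $J$,
\[
\frac d{dt}\int\!\!\int_0^{u}\Gamma(x,\lambda)\,d(\lambda^{p-1})\,dx
=\int\big(-\chi\cdot\nabla\phi+Vu^{p-1}\phi\big)dx.
\]
\end{lem}
\begin{proof}
Put $w=u^{p-1}$. By monotonicity, the increment of the inner integral from $t$ to
$t+\tau$ lies between $(w(t+\tau)-w(t))\phi(t)$ and
$(w(t+\tau)-w(t))\phi(t+\tau)$. The forward and backward difference quotients of
$w$ converge to $\partial_tw$ locally in $L^{p'}(W^{-1,p'})+L^1$. Under
{\bf(A.1)} they converge locally in $L^{p'}(W^{-1,p'})$, by \eqref{trace}. Divide
by $\tau$, integrate against a non-negative test function of $t$, and let
$\tau\to0$. The two bounds have the same limit.
\end{proof}

\section{Analytic characterization of the existence of a gauge}

\begin{lem}\label{EH}
Assume {\bf(A.1)} and $\delta(V)>0$, and let $N$ be a large absolute constant.
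If $h\ge0$ is a $W^{1,p}_{\rm loc}$ solution of $-\cL h=Vh^{p-1}$ in
$B(x_0,Nr)$, then $\esssup_{B(x_0,r)}h\le C\essinf_{B(x_0,r)}h$.
\end{lem}
\begin{proof}
We may assume $h\not\equiv0$. We take $N$ so large that all balls below lie well
inside the domain. Put $i(x,s):=\essinf_{B(x,s)}h$.

\emph{Step 1: an energy estimate.} Let $k\ge0$ and $v=(h-k)_+$, and let $\eta$ be
a cutoff function. Test with $v\eta^p$. Using
$|h^{p-1}v-v^p|\le\eps v^p+C_\eps k^p$, Young's inequality and \eqref{trace}, we
get
\[
\cQ_V(v\eta)\le C\eps\int|\nabla(v\eta)|^p
+C_\eps\int\big(v^p|\nabla\eta|^p+k^p|V|\eta^p\big).
\]
Since $\delta(V)>0$, it follows that
\begin{equation}\label{cacc}
\int|\nabla(v\eta)|^p\le C\int\big(v^p|\nabla\eta|^p+k^p|V|\eta^p\big).
\end{equation}

\emph{Step 2: a lower bound.} Test with $(h+\eps)^{1-p}|\phi|^p$, use
\eqref{trace}, and let $\eps\to0$. As $h\not\equiv0$, Poincar\'e's inequality
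gives $\log h\in W^{1,p}_{\rm loc}$, and for compactly supported $\phi$
\begin{equation}\label{logh}
\int|\nabla\log h|^p|\phi|^p\le C\int|\nabla\phi|^p.
\end{equation}
Testing with $(h+\eps)^{1-p}\phi$, $\phi\ge0$, shows that $-\cL(-\log h)\le|V|$.
Let $l$ be the mean of $\log h$ over $B(x,4s)$. Lemma~\ref{sub}, rescaled and
applied to $l-\log h$, gives $e^l\le Ci(x,s)$.

By \eqref{logh}, $\log h$ has bounded mean oscillation. The John--Nirenberg
inequality therefore gives $(\fint_{B(x,16s)}h^\theta)^{1/\theta}\le Ce^l$ for
some fixed $\theta>0$. Moreover, \eqref{cacc} with $k=0$ and Sobolev's inequality
give a weak reverse H\"older inequality from $L^p$ to $L^{np/(n-p)}$. In such an
inequality the exponent $p$ may be lowered to $\theta$
\cite[Lemma 3.38]{HKM}. Thus
\begin{equation}\label{A1}
\Big(\fint_{B(x,8s)}h^p\Big)^{1/p}\le Ci(x,s).
\end{equation}

\emph{Step 3: an average with respect to $|V|$.} We claim that
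\begin{equation}\label{Vavg}
\int_{B(x,s)}|V|h^p\le Ci(x,s)^p\int_{B(x,2s)}|V|.
\end{equation}
We may take $x=0$, $s=1$ and $m:=\int_{B_2}|V|>0$. Let $k=K\|h\|_{L^p(B_2)}$ and
\[
k_j=(1-2^{-j})k,\quad r_j=1+2^{-j},\quad v_j=(h-k_j)_+,\quad
Y_j=2^{jp}k^{-p}\int_{B_{r_j}}v_j^p.
\]
For a cutoff $\eta_j$ between $B_{r_{j+1}}$ and $B_{r_j}$, \eqref{cacc} gives
$\int|\nabla(v_j\eta_j)|^p\le Ck^p(Y_j+m)$. Also
$|\{h>k_{j+1}\}\cap B_{r_j}|\le2^pY_j$. By the inequalities of H\"older and
Sobolev,
\[
Y_{j+1}\le C2^{jp}(Y_j+m)Y_j^{p/n},\qquad Y_0=K^{-p}.
\]
If $Y_j>m$ for all $j$, this forces $Y_j\to0$ once $K$ is a large constant, which
is absurd. So $Y_j\le m$ for some $j$. Since $h\le k+v_j\eta_j$ on $B_1$,
\eqref{trace} gives $\int_{B_1}|V|h^p\le Ck^pm$. Now \eqref{Vavg} follows from
\eqref{A1}.

\emph{Step 4: an upper bound.} Take $r=1/2$, $x\in B(x_0,1/2)$ and
$\mu=|V|h^{p-1}$. By \eqref{Vavg} and H\"older's inequality,
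$D_\mu(x,s)\le Ci(x,s)^{p-1}D_V(x,2s)$. By \eqref{trace} and Steps 1--3,
\[
\|h\|_{W^{1,p}(B(x,4))}+\|\mu\|^{1/(p-1)}_{W^{-1,p'}(B(x,4))}\le Ci(x,1).
\]
Let $0<\rho\le1$. By the weak type inequality for the maximal function of
$\mu1_{B(x,2\rho)}$, there is a set of $y\in B(x,\rho)$ of positive measure on
which $D_\mu(y,s)\le C(s/\rho)^pD_\mu(x,2\rho)$ for all $s\le\rho$. For
$s\ge\rho$ we have $D_\mu(y,s)\le CD_\mu(x,2s)$. For $\rho\le s\le2\rho$ we have
$D_\mu(x,2\rho)\le CD_\mu(x,2s)$. Applying Lemma~\ref{sub} at almost every such
$y$, we obtain
\[
i(x,\rho)\le Ci(x,1)+C\int_\rho^1i(x,s)D_V(x,4s)^{\frac1{p-1}}\frac{ds}s.
\]
Gronwall's lemma and {\bf(A.1)} give $i(x,\rho)\le Ci(x,1)$. Let $\rho\to0$ and
use \eqref{A1}. At Lebesgue points we get $h(x)\le Ci(x,1)\le Ci(x_0,1/2)$.
\end{proof}

The combination of \eqref{logh} with a reverse H\"older inequality in Step~2 was
used in \cite{JMV}.

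\begin{thm}\label{gauge}
Under {\bf(A.1)}, the following are equivalent.
\begin{enumerate}
\item[\rm(1)] $\delta(V)>0$.
\item[\rm(2)] There are $M$ and a solution $h\in W^{1,p}_{\rm loc}(\R^n)$ of
$-\cL h=Vh^{p-1}$ with $1\le h\le M$.
\item[\rm(3)] There is $M$ such that, for every ball $B$ and every $T>0$, some
solution in $(0,T)\times B$ satisfies $1\le u\le M$.
\end{enumerate}
In {\rm(2)}, $M$ can be bounded in terms of $n$, $p$, the ellipticity constants,
${\bf W}(V)$ and $1/\delta(V)$.
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2): Let $V_k=\min\{V,k\}$. Then $|V_k|\le|V|$ and
$\delta(V_k)\ge\delta(V)$. The functional $\int_{B_k}(F(\nabla h)-V_k|h|^p)$ is
weakly lower semicontinuous on $1+W_0^{1,p}(B_k)$. It is coercive, by
\eqref{trace} and $\big||1+\phi|^p-|\phi|^p\big|\le\eps|\phi|^p+C_\eps$. So it has
a minimizer $h_k\ge0$, and $h_k\not\equiv0$. By Lemma~\ref{EH} and Step~2 of its
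proof, we may multiply $h_k$ by a constant so that $1\le h_k\le C$ on $B_{k/N}$.

By \eqref{cacc}, a subsequence converges to some $h$, weakly in
$W^{1,p}_{\rm loc}$ and a.e. Testing with $(h_k-h)\eta$ gives
$\int\eta S(\nabla h_k,\nabla h)\to0$. Hence the gradients converge locally in
measure, and $h$ is a solution.

(2)$\Rightarrow$(3): Take $u=h$.

(3)$\Rightarrow$(1): Let $\phi\ge0$ be Lipschitz with compact support in $B$, and
put $\xi=\nabla\log u$. Testing with $u^{1-p}\phi^p$ gives
\[
(p-1)\frac d{dt}\int\phi^p\log u=\int R(\nabla\phi,\phi\xi)-\cQ_V(\phi).
\]
So $\int R(\nabla\phi,\phi\xi)\le\cQ_V(\phi)+C_\phi/T$ on a set of times of
positive measure. At almost every such time, \eqref{trace} and \eqref{elem} give,
for small $\eps$,
\[
\int|V|\phi^p\le C\int\Big|\nabla\frac\phi u\Big|^p
\le C\int|\nabla\phi-\phi\xi|^p
\le C\eps^p\int|\nabla\phi|^p+C\eps^{-2}\Big(\cQ_V(\phi)+\frac{C_\phi}T\Big).
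\]
Let $T\to\infty$ and fix $\eps$ small. Since
$\int F(\nabla\phi)\le\cQ_V(\phi)+\int|V|\phi^p$, we get
$\int|\nabla\phi|^p\le C\cQ_V(\phi)$.
\end{proof}

\section{Proofs of Theorems~\ref{T1}, \ref{T2} and \ref{T3}}

We begin with the parabolic estimates. \emph{Up to and including
Lemma~\ref{compact}, we assume {\bf(A.1)} and $\delta(V)>0$.} We fix a gauge $h$
as in Theorem~\ref{gauge}(2). It satisfies \eqref{logh}.

\begin{lem}\label{local}
Let $u$ be a solution near the closure of $Q_{2r}=Q_{2r}(t,x)$, and let
$Q_r=Q_r(t,x)$. Then
\begin{gather}
\sup_{Q_r}u^{p-1}\le C\fint_{Q_{2r}}u^{p-1},\qquad
\fint_{Q_r}|\nabla u|^p\le Cr^{-p}\fint_{Q_{2r}}u^p,\label{MV}\\
\sup_{Q_r}\log_+\frac1u\le C+C\fint_{Q_{2r}}\log_+\frac1u.\label{MVlog}
\end{gather}
\end{lem}
\begin{proof}
Take $2r=1$ and $(t,x)=(0,0)$. Put $f=u/h$, $\xi=\nabla\log u$ and
$\zeta=\nabla\log h$. For $q,k\ge1$ we treat two cases together:
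\begin{align*}
\text{(a)}\ \ &z=f^p,&
\Phi(\lambda)&=\lambda^p(\lambda\wedge k)^{p(q-1)},&
G(\lambda)&=\int_0^\lambda\Phi(\theta)\frac{d\theta}\theta,\\
\text{(b)}\ \ &z=1+\log_+\tfrac1f,&
\Phi(\lambda)&=(1\wedge\tfrac1\lambda)
\big((1+\log_+\tfrac1\lambda)\wedge k\big)^{q-1},&
G(\lambda)&=\int_\lambda^\infty\Phi(\theta)\frac{d\theta}\theta.
\end{align*}
In case (b) we may assume that the right side of \eqref{MVlog} is finite, so that
$u>0$ a.e.\ in $Q_1$. The function $\kappa:=f\Phi'(f)/\Phi(f)$ satisfies
$p\le\kappa\le pq$ in case (a), and $-q\le\kappa\le0$ in case (b).

Let $\eta$ be a spatial cutoff and $\Upsilon=h^p\Phi(f)\eta^p$. Test \eqref{eq}
with $u^{1-p}\Upsilon$, test the equation of $h$ with $h^{1-p}\Upsilon$, and
subtract. We justify this below. The terms containing $V$ cancel. Since
\[
\nabla\Upsilon=\Upsilon\big(p\zeta+\kappa(\xi-\zeta)\big)
+ph^p\Phi(f)\eta^{p-1}\nabla\eta,
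\]
we obtain
\begin{multline*}
\pm(p-1)\frac d{dt}\int h^pG(f)\eta^p
+\int\Upsilon\big(\kappa S(\xi,\zeta)-R(\zeta,\xi)\big)\\
=-p\int h^p\Phi(f)\eta^{p-1}(A(\xi)-A(\zeta))\cdot\nabla\eta,
\end{multline*}
with the plus sign in case (a). The factor $\kappa S(\xi,\zeta)-R(\zeta,\xi)$ is
at least $R(\xi,\zeta)$ in case (a), and at most $-R(\zeta,\xi)$ in case (b). Put
\begin{gather*}
X=\int\Phi(f)\eta^p(|\xi|+|\zeta|)^p,\qquad Y=\int\Phi(f)|\nabla\eta|^p,\\
Z=\int\Phi(f)\eta^p\min\{R(\xi,\zeta),R(\zeta,\xi)\}.
\end{gather*}
In both cases, then, $\frac d{dt}\int h^pG(f)\eta^p+cZ\le CX^{1/p'}Y^{1/p}$.
Apply \eqref{logh} with $\phi=\Phi(f)^{1/p}\eta$, and then \eqref{elem}:
\[
X\le Cq^p\int\Phi(f)\eta^p|\xi-\zeta|^p+CY\le Cq^p(\eps^pX+\eps^{-2}Z)+CY.
\]
The choice $\eps=c/q$ gives $X\le Cq^{p+2}Z+CY$. By Young's inequality, for some
$\gamma=\gamma(p)$,
\begin{equation}\label{energy}
\frac d{dt}\int h^pG(f)\eta^p+cq^{-\gamma}X\le Cq^\gamma Y.
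\end{equation}

We now justify the computation. In case (a), \eqref{logh} shows that
$u\zeta\in L^p_{\rm loc}$. So $X<\infty$ for a.e.\ $t$, and Lemma~\ref{chain}
applies to $u^{1-p}\Upsilon=u(f\wedge k)^{p(q-1)}\eta^p$. All integrands are read
as zero on $\{u=0\}$. In the equation of $h$, first replace $f$ by $f\wedge j$,
and then let $j\to\infty$ by dominated convergence.

In case (b), make the computation with $u+\theta$, $\theta>0$, in place of $u$ in
$f$, $\xi$ and the test functions. Then $X<\infty$, and only two things change.
In the time derivative, $G(f)$ is replaced by
\[
\int_u^\infty\lambda^{p-2}(\lambda+\theta)^{1-p}
\Phi\big((\lambda+\theta)/h\big)\,d\lambda,
\]
which increases to the integrable function $G(u/h)$ as $\theta\downarrow0$. Also,
there is an error of size at most
$C_{k,q}\int|V|\eta^p\big(1-(u/(u+\theta))^{p-1}\big)$. It tends to zero in
$L^1(dt)$, because $u>0$ a.e. Fatou's lemma gives \eqref{energy}.

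In both cases $\Phi(f)+G(f)\le Cz^q$. In the limit $k=\infty$ we also have
$|\nabla z^{q/p}|^p\le Cq^p\Phi(f)|\xi-\zeta|^p$. In that limit $z^q=pqG(f)$ in
case (a), while $z^q\le q(G(f)+1)$ and $z\ge1$ in case (b). Integrate
\eqref{energy} against a time cutoff and let $k\to\infty$. For
$\frac12\le\rho<\rho'\le1$ and a larger $\gamma$, we get
\[
\esssup_{-\rho^p<t<0}\int_{B_\rho}z^q+\int_{Q_\rho}|\nabla z^{q/p}|^p
\le\frac{Cq^\gamma}{(\rho'-\rho)^p}\int_{Q_{\rho'}}z^q.
\]
By the parabolic Sobolev inequality, $\|z^q\|_{L^{1+p/n}(Q_\rho)}$ obeys the same
bound. Moser's iteration \cite{Mo} along $q=(1+p/n)^j$ yields
$\esssup_{Q_{1/2}}z\le C\int_{Q_1}z$.

Case (b) gives \eqref{MVlog}. Case (a) gives the first inequality of \eqref{MV}
with exponent $p$ in place of $p-1$, on all such cylinders. The usual covering and
interpolation argument lowers the exponent to $p-1$. The second inequality of
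\eqref{MV} follows from \eqref{energy} in case (a) with $q=1$.
\end{proof}

The next proof adapts Nash's argument for the logarithm \cite{Na}.

\begin{lem}\label{growth}
Let $\alpha\in(0,1]$ and $L\ge4$, and let $u$ be a solution near
$[t-r^p,t+(Lr)^p]\times\overline B(x,4Lr)$. If
$|\{u\ge k\}\cap Q_r(t,x)|\ge\alpha|Q_r|$, then $u\ge c(\alpha,L)k$ on
$(t+r^p,t+(Lr)^p)\times B(x,Lr)$.
\end{lem}
\begin{proof}
Take $r=k=1$ and $(t,x)=(0,0)$. Put $\eta(y)=(1-|y|/4L)_+$ and, for $0<\eps<1$,
\[
\gamma_\eps(\lambda)=\big((\lambda+\eps)^{1-p}-1\big)_+,\quad
G_\eps=\int_u^\infty\gamma_\eps(\lambda)\lambda^{p-2}d\lambda,\quad
H_\eps=\log_+\frac1{u+\eps}.
\]
The integral
$\int_0^\infty|\lambda^{p-2}(\lambda+\eps)^{1-p}-(\lambda+\eps)^{-1}|\,d\lambda$
is finite and independent of $\eps$. Hence $|G_\eps-H_\eps|\le C$.

Let $m(s)$ be the mean of $G_\eps(s,\cdot)$ with respect to $\eta^pdy$. Test with
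$\gamma_\eps(u)\eta^p$. Since $u^{p-1}\gamma_\eps(u)\le1$ and
$\int|V|\eta^p\le C$, we get $m'\le C-c\int|\nabla H_\eps|^p\eta^p$. Note that
$H_\eps=0$ on $\{u\ge1\}$. The Poincar\'e inequality for the weight $\eta^p$
\cite[Section 5.3]{SC} therefore gives
\[
m'(s)\le C-c\,\beta(s)(m(s)-C)_+^p,\qquad
\beta(s):=|\{u(s,\cdot)\ge1\}\cap B_1|.
\]
So $\tilde m(s):=m(s)-C(s+2)$ satisfies $\tilde m'\le-c\beta\tilde m_+^p$. As
$\int_{-1}^0\beta\ge c\alpha$, this gives $m\le C(\alpha,L)$ on $(0,L^p)$,
uniformly in $\eps$. Let $\eps\to0$ and apply \eqref{MVlog} on cylinders of radius
$1$ inside $(0,L^p)\times B_{2L}$.
\end{proof}

\begin{pr}\label{harnack}
If $u$ is a solution in $(t-(300r)^p,t+(300r)^p)\times B(x,300r)$, then
\[
\sup_{Q_{r/2}(t,x)}u\le C\inf_{(t+(10r)^p,\,t+(20r)^p)\times B(x,20r)}u.
\]
\end{pr}
\begin{proof}
We use the selection argument of Krylov and Safonov \cite{KS}. Take $r=1$ and
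$(t,x)=(0,0)$. Choose $\beta>0$ with $2^{-\beta}\le c(1,4)$. Put
\[
M(\rho)=\sup_{Q_\rho(0,0)}u,\qquad
M_*=\sup_{1/2\le\rho<1}(1-\rho)^\beta M(\rho).
\]
Then $M_*<\infty$ by \eqref{MV}, and we may assume $M_*>0$. Choose $\rho$ with
$(1-\rho)^\beta M(\rho)\ge M_*/2$, and let $d=(1-\rho)/2$. Choose
$(t_0,x_0)\in Q_\rho(0,0)$ with $\sup_{Q_{d/2}(t_0,x_0)}u\ge M(\rho)/2$.

On $Q_d(t_0,x_0)$ we have $u\le M(\rho+d)\le2^{\beta+1}M(\rho)$. By \eqref{MV},
$u\ge cM(\rho)$ on a fixed fraction of this cylinder. Apply Lemma~\ref{growth}
with $L=4$, first with this fraction and then repeatedly with $\alpha=1$. For
$j\ge1$ with $2^jd\le2$, we find
\[
u\ge c2^{-\beta j}M(\rho)\ \text{ on }Q_{2^jd}(t_j,x_0),\qquad
t_j=t_0+\sum_{i<j}(2^{i+2}d)^p.
\]
Stop when $1<2^jd\le2$. The lower bound is then at least $cM_*\ge c'M(1/2)$, and
$-1\le t_j\le8^p$. One more application, with $L=32$, ends the proof.
\end{proof}

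\begin{proof}[Proof of Theorem~\ref{T3}]
Divide the segment from $(s,y)$ to $(t,x)$ into $k$ equal parts, and define $r$ by
$(15r)^p=(t-s)/k$. Proposition~\ref{harnack} compares consecutive points as soon
as $(300r)^p<s$ and $|x-y|\le kr$. Both conditions hold for some
$k\le Ct/s+C(|x-y|^p/(t-s))^{1/(p-1)}$.
\end{proof}

From now on we write $w=u^{p-1}$ and $\psi(z)=(1+|z|)^{p'}$. The next lemma
replaces conservation of mass. It is the only place where {\bf(A.2)} is used.

\begin{lem}\label{mass}
Assume also {\bf(A.2)}. There are constants $s_0\in(0,1)$, $T$ and $C$ such that
every global solution satisfies, for a.e.\ $\tau\in(0,s_0)$,
\begin{gather}
\int_{B_1}w(\tau)+\int_0^{s_0}\!\!\int_{B_1}\big(|\nabla u|^{p-1}+|V|w\big)
\le Cw(T,0),\label{m+}\\
\int_{B_1}w(\tau)\le C\esslimsup_{s\downarrow0}\int w(s)e^{-\psi/2}.\label{m-}
\end{gather}
\end{lem}
\begin{proof}
\emph{Step 1: the weights.} Let $\Lambda\ge1$ be a parameter. Until it is fixed
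in Step~3, constants without a subscript $\Lambda$ do not depend on it. We
consider times $0<s\le\Lambda^{-p}$ and write $r=s^{1/p}$. Define
\begin{align*}
b(\lambda,z)&=\min\Big\{1,\ \lambda^{p-n}\int
e^{-|z-y|/(\Lambda\lambda)}|V(y)|\,dy\Big\},\\
\Theta(s,z)&=r\psi(z)-\int_r^\infty\Big(1-\frac r\lambda\Big)b(\lambda,z)
\frac{d\lambda}\lambda,\qquad
\Xi(s,z)=\psi(z)+\int_r^\infty b(\lambda,z)\frac{d\lambda}{\lambda^2},\\
\varphi_\pm&=\exp(-2\psi\pm\Lambda\Theta),\qquad\omega=r^{1-p}\Xi,\qquad
\rho=\min\{r,\psi^{-1/p}\}.
\end{align*}
By Fubini's theorem,
$\int_0^\infty b\,d\lambda/\lambda\le C\Lambda^{n-p}{\bf I}(V)$. Since
$\Lambda r\le1$ and $b\le1$, we get
\begin{equation}\label{size}
C_\Lambda^{-1}e^{-3\psi}\le\varphi_\pm\le C_\Lambda e^{-\psi},\qquad
\omega\le2\psi/s.
\end{equation}
We have $\partial_r\Theta=\Xi$, $|\nabla b|\le b/(\Lambda\lambda)$ and
$|\nabla\psi|=p'\psi^{1/p}$. Hence
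\begin{equation}\label{der}
\partial_s\varphi_\pm=\pm\frac\Lambda p\,\omega\varphi_\pm,\qquad
|\nabla\log\varphi_\pm|\le3p'\psi^{1/p}+\int_r^\infty b\,\frac{d\lambda}{\lambda^2}
\le C\min\{\Xi,\rho^{-1}\}.
\end{equation}

By \eqref{H}, we can fix $T\ge2$ so that
\begin{equation}\label{grow}
w(s,z)\le e^{CT/s+\psi(z)/4}\,w(T,0),\qquad0<s\le1.
\end{equation}
Together with \eqref{MV} and \eqref{trace}, this shows that $\varphi_\pm$ may be
used as test functions away from $s=0$. Put
\begin{gather*}
E=|\nabla u|^{p-1}\min\{\Xi,\rho^{-1}\}+|V|w,\qquad
M_\pm(s)=\int w\varphi_\pm\,dz,\\
E_\pm(\tau,\sigma)=\int_\tau^\sigma\!\!\int E\varphi_\pm,\qquad
J_\pm(\tau,\sigma)=\int_\tau^\sigma\!\!\int\omega w\varphi_\pm.
\end{gather*}
By \eqref{eq} and \eqref{der}, for a.e.\ $0<\tau<\sigma<\Lambda^{-p}/2$,
\begin{equation}\label{bal}
\Big|M_\pm(\sigma)-M_\pm(\tau)\mp\frac\Lambda pJ_\pm(\tau,\sigma)\Big|
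\le C_1E_\pm(\tau,\sigma).
\end{equation}

\emph{Step 2: the error terms.} We claim that
\begin{equation}\label{err}
E_+(\tau,\sigma)\le C_2J_+(\tau,2\sigma),\qquad
E_-(\tau,\sigma)\le C_2J_-(\tau/2,\sigma).
\end{equation}
The functions $r$ and $\psi^{-1/p}$ are Lipschitz for the metric
$\max\{|s-s'|^{1/p},|z-z'|\}$. So we can take a Whitney covering of
$(0,\infty)\times\R^n$ by balls $U_i$ of this metric, with centres
$P_i=(s_i,z_i)$ and radii $\rho_i=\theta\rho(P_i)$, where $\theta=\theta(n,p)$ is
small. The balls $U_i^*$ of radius $16\rho_i$ have bounded overlap, and on each of
them $s$ and $\psi$ vary by a factor of at most $2$. We keep only those $U_i$
that meet $\{\tau<s<\sigma\}$. Then $U_i^*\subset\{\tau/2<s<2\sigma\}$.

Since $b(\lambda,z')\le e^{|z-z'|/\lambda}b(\lambda,z)$ and
$b(\lambda,z)\le2^nb(2\lambda,z)$, the functions $\Xi$ and $\omega$ vary by a
bounded factor on $U_i^*$. Moreover,
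\begin{equation}\label{key}
\rho_i^{1-p}\sup_{U_i}\min\{\Xi,\rho^{-1}\}+\rho_i^{-p}D_V(z_i,\rho_i)
\le C\omega(P_i).
\end{equation}
Indeed, if $\rho=\psi^{-1/p}$ at $P_i$, both terms are at most
$C\rho_i^{-p}\le C\psi(z_i)\le C\omega(P_i)$. If $\rho=r$ at $P_i$, the bound for
the first term is immediate. For the second, note that
$D_V(z_i,\rho_i)\le Cb(\lambda,z_i)$ for $r\le\lambda\le2r$. This gives
$D_V(z_i,\rho_i)\le Cr\,\Xi(P_i)$.

Let $|t-s_i|\le\rho_i^p$ and $m=\sup_{Q_{4\rho_i}(t,z_i)}w$. The gradient estimate
in \eqref{MV}, H\"older's inequality and \eqref{key} give
\[
\int_{U_i\cap\{s<t\}}E\le C\omega(P_i)\rho_i^{n+p}m.
\]
By \eqref{MV}, $\rho_i^{n+p}m\le C\int_{U_i^*\cap\{s<t\}}w$. By \eqref{H}, also
$\rho_i^{n+p}m\le C\int_{U_i^*\cap\{s>s_i+2\rho_i^p\}}w$; we use this with
$t=s_i+\rho_i^p$. It follows that
\[
\int_{U_i}\vartheta(s)E\le C\int_{U_i^*}\vartheta(s)\,\omega w
\]
whenever $\vartheta$ is the indicator of a half-line, of either direction. By
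superposition the same holds for every monotone $\vartheta\ge0$.

Take $\vartheta(s)=\varphi_+(s,z_i)1_{\{s>\tau\}}$, which is non-decreasing, and
$\vartheta(s)=\varphi_-(s,z_i)1_{\{s<\sigma\}}$, which is non-increasing. By
\eqref{der}, $\varphi_\pm(s,z)$ and $\varphi_\pm(s,z_i)$ are comparable on
$U_i^*$. Summing over $i$ proves \eqref{err}.

\emph{Step 3: conclusion.} We may assume $C_2\ge1$. Fix $\Lambda=p(C_1+1)C_2$ and
$s_0=\Lambda^{-p}/4$. By \eqref{bal} and \eqref{err},
\begin{align*}
M_+(\tau)+E_+(\tau,\sigma)&\le M_+(\sigma)+CJ_+(\sigma,2\sigma),\\
M_-(\sigma)&\le M_-(\tau)+CJ_-(\tau/2,\tau).
\end{align*}
In the first line take $\sigma\in(s_0,2s_0)$. By \eqref{size} and \eqref{grow},
its right side is at most $Cw(T,0)$. Since $\min\{\Xi,\rho^{-1}\}\ge1$, this gives
\eqref{m+}. In the second line let $\tau\to0$ and use \eqref{size}. This gives
\eqref{m-}.
\end{proof}

\begin{lem}\label{compact}
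Let $V_k\to V$ a.e., with $|V_k|\le|V|$. Let $u_k$ be solutions for the
potentials $V_k$ in $(0,k)\times B_k$, locally uniformly bounded in
$(0,\infty)\times\R^n$. Then a subsequence converges a.e.\ to a global solution.
\end{lem}
\begin{proof}
Testing with $u_k\eta^p$ bounds $\nabla u_k$ in $L^p_{\rm loc}$. Hence
$\partial_tw_k$ is locally bounded in $L^{p'}(W^{-1,p'})$. Therefore, on compact
sets,
\[
\iint\big(w_k(t+\tau)-w_k(t)\big)\big(u_k(t+\tau)-u_k(t)\big)\le C\tau.
\]
So translations in time, as well as in space, are uniformly small in
$L^1_{\rm loc}$ (cf.\ \cite{AL}). Along a subsequence, $u_k\to u$ a.e.\ and
$A(\nabla u_k)\rightharpoonup\chi$ in $L^{p'}_{\rm loc}$. The limit satisfies
$\partial_tw=\dv\chi+Vw$.

Let $\eta\ge0$ be a product of cutoffs in $t$ and in $x$. By Lemma~\ref{chain} we
may test the equations with $u_k\eta$ and $u\eta$, respectively. Comparing the
results gives $\iint\eta A(\nabla u_k)\cdot\nabla u_k\to\iint\eta\chi\cdot\nabla u$.
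Minty's monotonicity argument shows that $\chi=A(\nabla u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
(1): By \eqref{m+} and its translates, the derivative of $t\mapsto\int w(t)\phi$
is integrable near $0$ for every $\phi\in C_c^\infty(\R^n)$. So the initial trace
$\nu$ exists, and $\nu(B(y,1))\le Cw(T,y)$. By \eqref{m+} and \eqref{H},
\[
\int_{B(y,1)}w(\tau)\le Cw(T,y)\le C_ue^{\psi(y)/4}
\quad\text{for a.e.\ }\tau<s_0.
\]
Hence the upper limit in \eqref{m-} equals $\int e^{-\psi/2}d\nu$. Now \eqref{MV}
gives $w(s_0/2,0)\le C\int e^{-\psi/2}d\nu$. After scaling and translation, this
is the upper bound in \eqref{conv}.

For the lower bound put $r=(t/2T)^{1/p}$. By scaling and \eqref{H},
\[
r^{-n}\nu(B(y,r))\le Cw(t/2,y)\le
C\exp\big(C_3(|x-y|^p/t)^{1/(p-1)}\big)w(t,x).
\]
Multiply by $g_{C_3+1}(t,x-y)$, integrate in $y$, and use Fubini's theorem.

(2): Let $0\le u_0\in C_c^\infty(\R^n)$, and let $V_k=\min\{V,k\}$ with $k$ large.
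The functional
\[
\mathcal J(v)=\frac1p\int\big(F(\nabla v)+(k-V_k)|v|^p\big)
\]
is convex, $C^1$, coercive and bounded on bounded sets of $W_0^{1,p}(B_k)$. This
space embeds compactly in $L^p(B_k)$. Under these conditions, the existence
theorem of Grange and Mignot \cite{GM} provides
$v\in L^\infty(0,k;W_0^{1,p}(B_k))$ with
\[
\partial_t(|v|^{p-2}v)+\mathcal J'(v)=0,\qquad(|v|^{p-2}v)(0)=u_0^{p-1}.
\]
By the compact embedding, $v\in C([0,k];L^p)$. Put $u_k=e^{kt/(p-1)}v$. The proof
of Lemma~\ref{chain} allows us to test with $\min\{u_k,0\}$ and with $u_k$. Since
$\delta(V_k)\ge\delta(V)$, we find that $u_k\ge0$ and
\[
\sup_t\int u_k^p+\iint|\nabla u_k|^p\le C\int u_0^p.
\]
Thus $u_k$ is a solution for $V_k$, and
$|\int(w_k(t)-u_0^{p-1})\phi|\le C(u_0,\phi)t^{1/p}$ for every test function
$\phi$. By \eqref{MV}, applied to $V_k$, the $u_k$ are locally uniformly bounded.
Lemma~\ref{compact} gives a global solution with initial trace $u_0^{p-1}dx$.

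Now let $u_0^{p-1}$ run through an approximate identity at $y$. By \eqref{conv}
and Lemma~\ref{compact}, a subsequence of these solutions converges to a global
solution satisfying \eqref{G}. Its initial trace is a positive multiple of
$\delta_y$. A constant multiple of it is a fundamental solution.

(3): Suppose that $u$ satisfies \eqref{G}, and let $B$ be a ball. For all large
$T$, the solution $T^{n/(p(p-1))}u(T+\cdot,\cdot)$ lies on $(0,T)\times B$ between
two positive constants that depend neither on $B$ nor on $T$. So condition (3) of
Theorem~\ref{gauge} holds, and $\delta(V)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Sufficiency is contained in Theorem~\ref{T1}. Suppose that the Barenblatt
estimates hold. By Theorem~\ref{T1}(3), it is enough to prove {\bf(A.1)} and
{\bf(A.2)}.

Let $u$ satisfy \eqref{G} with pole $y$, and fix $0<\tau<T$. Let $M(x)$ be the
supremum of $u$ on $(\tau,T)\times B(x,2)$, and let $\eta$ be a cutoff between
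$B(x,1)$ and $B(x,2)$. Test with $(u-M(x))\eta^p$ if $V\ge0$, and with $u\eta^p$
if $V\le0$. The potential term has a favourable sign, so
\[
\int_\tau^T\!\!\int_{B(x,1)}|\nabla u|^p\le C_TM(x)^p.
\]
Since $M(x)$ decays exponentially, $A(\nabla u)$ is integrable on
$(\tau,T)\times\R^n$. Testing with cutoffs that increase to $1$, we get for a.e.\
$\tau<T$
\[
\int_\tau^T\!\!\int|V|w=\Big|\int w(T)-\int w(\tau)\Big|\le C.
\]
Now $\int_0^\infty g_C(t,x)\,dt=c|x|^{p-n}$, so the lower bound in \eqref{G} yields
{\bf(A.2)}. If $p\le2$, this implies {\bf(A.1)}.

Let $p>2$. As in the proof of Theorem~\ref{T1}(3), there is $M$ with the following
property: for every $B=B(x,3r)$ and every $T$, some solution in
$(0,T)\times B(x,4r)$ satisfies $1\le u\le M$. Let $v\in W_0^{1,p}(B)$ solve
$-\cL v=|V|\wedge k$. This function is bounded and non-negative; extend it by
zero. Put
\[
\phi=(v-u)_+\ \text{ if }V\ge0,\qquad\phi=(v+u-M)_+\ \text{ if }V\le0.
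\]
In both cases $(v-M)_+\le\phi\le v$. Test the equations of $u$ and $v$ with
$\phi$. Since $|V|w\ge|V|\wedge k$ and $S(\xi,\zeta)\ge c|\xi-\zeta|^p$,
Lemma~\ref{chain} shows that $\int|\nabla\phi|^p$ is at most the time derivative
of a function that is bounded independently of $T$. By Poincar\'e's inequality,
$T\int(v-M)_+^p$ stays bounded as $T\to\infty$. Hence $v\le M$. Apply the lower
bound of Theorem~\ref{KM}, and let $k,r\to\infty$. This gives
${\bf W}(V)\le CM$.
\end{proof}

\section{Examples}

For a non-zero $U\ge0$ put
$\theta_*(U):=\inf_\phi\int F(\nabla\phi)\big/\int U|\phi|^p$. If
$\theta_*(U)>0$, then $\delta(\theta U)>0$ exactly when $\theta<\theta_*(U)$.

\subsection{Logarithmic corrections of the Hardy potential}

For $\beta>0$ let $U_\beta(x)=(1+|x|)^{-p}\log^{-\beta}(e+|x|)$. Hardy's
inequality gives $\theta_*(U_\beta)>0$. Since $p<n$, the function
$D_{U_\beta}(0,r)$ is comparable to $\min\{r^p,\log^{-\beta}(e+r)\}$. Moreover,
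$D_{U_\beta}(x,r)\le C(r/|x|)^p$ for $r\le|x|/2$, and
$D_{U_\beta}(x,r)\le CD_{U_\beta}(0,3r)$ for $r\ge|x|/2$. So {\bf(A.1)} means
$\beta>p-1$, and {\bf(A.2)} means $\beta>1$. By Theorem~\ref{T2}, for
$\theta\ne0$ the Barenblatt estimates hold for $\theta U_\beta$ if and only if
\[
\beta>\max\{1,p-1\}\qquad\text{and}\qquad\theta<\theta_*(U_\beta).
\]
Now let $p<2$, $p-1<\beta\le1$ and $0\ne\theta<\theta_*(U_\beta)$. Then there is a
bounded gauge and \eqref{H} holds, but the Barenblatt estimates fail.

\subsection{Potentials of many-body type}

Let $U(x)=\sum_{j=1}^mU_j(\pi_jx)$, where $\pi_j$ is an orthogonal projection of
rank $k_j>p$, and $U_j\ge0$ is non-zero, bounded and compactly supported in the
range of $\pi_j$. In general $U$ does not tend to zero at infinity. Still,
$D_U(x,r)\le C\sum_j\min\{r^p,r^{p-k_j}\}$, so {\bf(A.1)} and {\bf(A.2)} hold.
Hence the Barenblatt estimates hold for $\theta U$ if and only if
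$\theta<\theta_*(U)$.

\subsection{The nonlinear Kato class}

Suppose that $\sup_x\int_0^\rho D_V(x,r)^{1/(p-1)}dr/r\to0$ as $\rho\to0$. Then
${\bf W}(V1_B)\to0$ uniformly as the radius of the ball $B$ tends to zero. By
\eqref{trace}, $\delta(V1_B)$ is bounded below by a positive constant for all
small balls. Proposition~\ref{harnack} therefore gives the Harnack inequality for
\eqref{eq} on all small cylinders, with no assumption on $\delta(V)$.

\end{document}
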